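# Origin of anomalous shear-wave dispersion in triangular and honeycomb dipolar supersolids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shear waves in honeycomb dipolar supersolids have been found numerically to outrun the transverse speed of sound, whereas triangular supersolids appeared to disperse normally. We obtain the shear branch of both lattices in closed form, in a controlled expansion about the critical point of the planar gas. The anomaly arises from hybridization with a gapped amplitude mode, and it occurs in the triangular ground state as well. It survives as the density contrast vanishes, with group velocities up to 36% above the speed of sound for ¹⁶⁴Dy. The first correction in the contrast enhances it in the honeycomb lattice and opposes it in the triangular lattice. We also derive its dependence on direction, the resulting phonon decay rate, and the shear instability line at the critical point.

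---

The curvature of an acoustic branch controls how sound pulses spread and whether phonons can decay. In most crystals the branch bends downward. When it bends upward, as in superfluid helium at low pressure, short waves overtake long ones and a phonon can split in two [1]. This is known as anomalous dispersion.

Two-dimensional dipolar supersolids [2] are a tunable setting for this physics. A planar dipolar condensate has uniform, triangular, stripe and honeycomb ground states, which meet at one critical point [3,4]. The triangular and honeycomb states carry transverse sound, whose speed follows from hydrodynamics with numerically computed elastic constants [5–8].

Beyond the sound speed, the available results are numerical. Senarath Yapa and Bland [9] discovered anomalous shear dispersion in the honeycomb state and found normal dispersion in the triangular state, for waves traveling perpendicular to the crystal rows. They suggested links to mode hybridization and to the shear instability found by Blakie [7]. Kirkby, Chomaz and Gasenzer [10] later observed that the anomaly grows toward this instability. Blakie left open how the instability line reaches the critical point, where the vanishing contrast makes numerics difficult.

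Here, we solve the Bogoliubov–de Gennes (BdG) problem in that region, with every coefficient derived from the microscopic model. Two ingredients are known from other fields. Amplitude equations for hexagons with nonlinear gradient terms come from the theory of dissipative patterns [11,12], and our $c_t^2$ has the form of the transverse phase-diffusion coefficient of Ref. [12]. The softening of an elastic constant by an optical mode is familiar from structural transitions [13]. Few-harmonic descriptions have also been applied to supersolid ground states [3,14] and to one-dimensional spectra [15].

*Theoretical framework*—We use the quasi-2D variational extended Gross–Pitaevskii equation (eGPE) of Refs. [4,9],

$$i\hbar\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+U*|\psi|^2+g_{\rm QF}|\psi|^3\Big]\psi . \tag{1}$$

With the normalization of Ref. [4], the interaction in Fourier space is

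$$\tilde U(p)=\frac{2\sqrt{2\pi}\,\hbar^2}{m\sigma}\Big\{a_s+a_{\rm dd}\big[2-3G_0(\sigma p/\sqrt2)\big]\Big\},$$

where $G_0(y)=\sqrt\pi\,y\,e^{y^2}{\rm erfc}(y)$. The quantum fluctuation coefficient is

$$g_{\rm QF}=\frac{128\hbar^2}{3m}\sqrt{\frac{2a_s^5}{5\sqrt\pi\,\sigma^3}}\Big(1+\frac{3a_{\rm dd}^2}{2a_s^2}\Big).$$

The axial width $\sigma$ minimizes the energy in a trap of frequency $\omega_z$ and is held fixed in the dynamics.

At areal density $n$ the uniform gas has the spectrum $m\omega^2=p^2K(p)$, where

$$K(p)=\frac{\hbar^2p^2}{4m}+n\tilde U(p)+\frac32W,\qquad W=g_{\rm QF}n^{3/2}.$$

The function $K$ has a single minimum, at the roton wave number $q$. We set $\hbar=m=q=1$ and define

$$r=K(1),\qquad v=\tfrac34\big(W-\tfrac12\big),\qquad \kappa=\tfrac12K''(1),\qquad x=\sigma/\sqrt2 .$$

The critical point is $r=v=0$. We take $x\ge2$; at $x=2$ the critical $a_s$ is already negative.

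All numbers below are hand evaluations of closed formulas for ¹⁶⁴Dy with $a_{\rm dd}=130.8\,a_0$ and $\omega_z=2\pi\times72.4$ Hz. The critical point then has $x^2\approx32.1$, $a_s/a_{\rm dd}\approx0.784$ and $na_{\rm dd}^2\approx0.098$. The numerical values of Ref. [4] are 0.784 and 0.0978.

Near this point the crystal has density $n(1+f)$, with

$$f=2R\sum_{j=1}^3\cos(\mathbf G_j\cdot\boldsymbol\rho)+O(R^2),\qquad |\mathbf G_j|=1+\frac{R}{4\kappa}+O(R^2), \tag{2}$$

and $\sum_j\mathbf G_j=0$. It is triangular for $R>0$ and honeycomb for $R<0$. We let $R\to0$ at fixed $t=-v/R$. The position within a phase is then measured by

$$\zeta=\frac1{1+8\kappa(t-d)},\qquad d=h-g-\frac1{16\kappa}, \tag{3}$$

where, at the critical point,

$$g=\frac{13}{32}-\frac{9}{128K(2)},\qquad h=\frac{13}{16}-\frac1{16K(\sqrt3)} . \tag{4}$$

By ground state we mean the lowest of the four states named above. Each lattice is the ground state on the same subinterval of $0<\zeta<1$. For dysprosium it runs from $\zeta\approx0.07$ at melting to $\zeta\approx0.46$ at the stripe boundary. Our results cover this interval and its metastable continuation to $\zeta<1$. They are derived in the Supplemental Material.

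*Anomalous dispersion in both lattices*—Consider propagation along $\mathbf G_1$, the ΓM direction studied in Ref. [9]. Fix any constant $\ell$. For $k\le\ell|R|$, and with relative error $O(R)$, the transverse branch is

$$\omega_t^2=c_0^2k^2+\frac{\Delta^2}{2}-\sqrt{\frac{\Delta^4}{4}+\zeta\Delta^2c_0^2k^2}. \tag{5}$$

Here $c_0^2=\kappa/4$, and $\Delta$ is the gap of the amplitude mode that strengthens one density wave at the expense of another. It satisfies $\Delta^2=R^2/(4\kappa\zeta)+O(R^3)$.

The branch (5) is strictly convex. Its phase and group velocities rise monotonically from

$$c_t=c_0\sqrt{1-\zeta} \tag{6}$$

toward $c_0$. For small enough $|R|$ the exact BdG branch is also strictly convex on $0<k\le\ell|R|$. The sign of $R$ does not enter, so **both the triangular and the honeycomb ground states disperse anomalously near the critical point**. This is our main result.

The velocity ratio $c_0/c_t$ does not tend to one as $R\to0$. For dysprosium, $c_0\approx0.29$ mm/s, and $c_0/c_t$ grows from 1.04 at melting to 1.36 at the stripe boundary.

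The mechanism can be read from Eq. (2). Quantum pressure shifts the lattice wave number away from the roton minimum. A shear lengthens one $\mathbf G_j$ and shortens another, so one density wave becomes cheaper to first order in the strain. Shear therefore couples linearly to the amplitude mode, and level repulsion lowers $\omega_t^2$. This shift grows as $k^2$ at small $k$ but only as $k$ at larger $k$, so the velocity recovers.

*Triangular versus honeycomb supersolids*—The two lattices differ at the next order. Write $\omega_t^2=c_t^2k^2+Bk^4+O(k^6)$, so that $B>0$ means anomalous dispersion. Along ΓM,

$$\Delta^2B=Z^2-\frac{R}{16}\big[4\kappa+8\kappa_3-\kappa(2-\kappa)\zeta\big]+O(R^2). \tag{7}$$

Here $\kappa_3=\kappa/8+K'''(1)/48>0$, and $Z=\zeta c_0^2+O(R)$ is the amount by which hybridization lowers $c_t^2$ [Eq. (S15)].

The bracket is positive. At given $Z$, a finite contrast thus enhances the anomaly in the honeycomb lattice and opposes it in the triangular lattice. This has the sign of the difference seen at large contrast in Ref. [9].

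Balancing the two terms gives an estimate of where the triangular lattice turns normal. For dysprosium it is $R\approx0.06$ at the stripe boundary, a density contrast of about 0.2, and $R\approx0.001$ at melting. These two values are extrapolations, because we have not bounded the constant in the remainder.

*Direction dependence and phonon decay*—Let $\theta$ be the angle between $\mathbf k$ and $\mathbf G_1$, and let $\nu=8\kappa(h-g)$. The sound speed is isotropic, while

$$B(\theta)=\frac{c_0^4}{\Delta^2}\Big\{\zeta^2+\Big[2\zeta-\frac{(2-5\zeta)^2}{3(1+\nu\zeta)}\Big]\sin^23\theta+O(R)\Big\}. \tag{8}$$

The equation $3\zeta(2+\zeta)(1+\nu\zeta)=(2-5\zeta)^2$ has one root $\zeta_*$ in $(0,1)$. For $\zeta>\zeta_*$ the dispersion is anomalous in every direction. For $\zeta<\zeta_*$ it is anomalous in six wedges around ΓM and normal around ΓK. Dysprosium has $\zeta_*\approx0.16$, so both regimes occur within each ground-state phase.

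Where $B>0$, a transverse phonon can split into two nearly collinear ones. At zero temperature and to leading order in $k$, the golden-rule rate is

$$\frac1\tau=\frac{\kappa^4\zeta^2\,\big[3-2\zeta(1+\nu\zeta)\big]^2\sin^26\theta}{4608\pi\,nR^4c_t^3\sqrt{3B(\theta)}}\;k^3 , \tag{9}$$

with the coefficient given to leading order in $R$. The $k^3$ law is that of Beliaev damping in a two-dimensional superfluid [16]. Its coefficient, however, vanishes on the mirror axes of the crystal. Along ΓM the decay is therefore allowed by the dispersion but absent at order $k^3$.

*Shear modulus and instability line*—To leading order the normal density is $\rho_n=3nR^2$, and the shear modulus is

$$\mu=\rho_nc_t^2=\tfrac34\kappa nR^2(1-\zeta). \tag{10}$$

It vanishes at $\zeta=1$, where the amplitude mode is still gapped. At this order, no mode with $k=O(R)$ becomes unstable earlier.

Let $r_0$ be the value of $r$ at the optimal width of the uniform gas, so that $r_0=0$ is the roton instability line. The shear instability of either lattice lies on

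$$r_0=-\frac{3\bar g+d}{d^2}\,v^2+O(v^3), \tag{11}$$

where $\bar g$ is $g$ corrected for the relaxation of $\sigma$ [Eq. (S7)]. The line of Ref. [7] thus ends, in this model, at the critical point. It arrives tangent to the roton line and strictly inside the stripe phase. For dysprosium, melting, the stripe transition and the shear instability occur at $r_0/v^2\approx0.16$, $-5.0$ and $-13.9$.

*Conclusions*—Anomalous shear dispersion is a property of both weakly modulated dipolar lattices. One coupling, between strain and an amplitude mode, produces the anomaly and the shear instability, which substantiates the connection proposed in Ref. [9].

Our formulas are asymptotically exact within the quasi-2D eGPE. They are not quantitative for the strongly modulated states simulated in Ref. [9], and we have not computed their three-dimensional counterparts. The most direct test is to look for supersonic shear waves in a low-contrast triangular supersolid close to the stripe boundary.

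## Supplemental Material

### I. Extended Gross–Pitaevskii theory

**Vertices.** For a state at rest with density $n(1+f)$ and $\langle f\rangle=0$, the energy per particle is, up to a constant,

$$e=\Big\langle\frac{(\nabla f)^2}{8(1+f)}+\frac n2f\,U*f+\frac25W(1+f)^{5/2}\Big\rangle .$$

Its term of order $s$ in the Fourier components of $f$ is $\frac1{s!}\sum V_sf\cdots f$, with $V_2=K$ and

$$V_3=\frac{3W}4-\frac18\sum_{i=1}^3p_i^2,\qquad V_4=\frac14\sum_{i=1}^4p_i^2-\frac{3W}8 . \tag{S1}$$

Thus $v=V_3(1,1,1)$. At the critical point $V_3(1,1,p)=(1-p^2)/8$ and $V_4(1,1,1,1)=13/16$.

Write $f=\eta+\sum_j(A_je^{i\mathbf G_j\cdot\boldsymbol\rho}+{\rm c.c.})+\dots$, with $\mathbf G_j=(1+\delta)\mathbf e_j$ and slowly varying $A_j$ and $\eta$. Count $A_j$, $\delta$, $v$ and gradients as $O(R)$, and $r$ and $\eta$ as $O(R^2)$.

Let $Y_p=V_3(1,1,p)^2/K(p)$. Eliminating the harmonics $2\mathbf G_j$ and $\mathbf G_j-\mathbf G_l$ gives the quartic coefficients $g=(V_4-Y_2)/2$ and $h=V_4-Y_{\sqrt3}$, which is Eq. (4). Up to $O(R^5)$,

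$$\begin{aligned}e={}&\sum_j\Big(r|A_j|^2+\kappa|\Pi_jA_j|^2+\frac g2|A_j|^4+\frac\eta8|A_j|^2\Big)+h\sum_{j<l}|A_j|^2|A_l|^2\\&+\Big[vA_1A_2A_3-\frac14\sum_j(\Pi_jA_j)A_{j+1}A_{j+2}+{\rm c.c.}\Big]+\frac{K(0)}2\eta^2,\end{aligned} \tag{S2}$$

where $\Pi_j=\delta-i\mathbf e_j\cdot\nabla$ and indices are cyclic.

**Bounds on the coefficients.** Define $I_s=\int_0^\infty y^se^{-y^2-2xy}dy$ and $\chi_s=2xI_s/I_{s-1}$. Then $G_0=2xI_0$, $G_0'=4I_2$ and $xG_0''/G_0'=-\chi_3$. Integration by parts gives

$$\chi_s=\frac{s}{1+\chi_{s+1}/(2x^2)}<s,$$

so $2<\chi_3<3$ for $x\ge2$. The condition $K'(1)=0$ gives

$$K(p)=r+\frac{p^2-1}4-\frac12\int_1^p\frac{G_0'(xy)}{G_0'(x)}\,dy . \tag{S3}$$

Since $G_0'$ decreases, $K$ is strictly convex. Differentiating,

$$\kappa=\frac{1+\chi_3}4\in\big(\tfrac34,1\big),\qquad \kappa_3=\frac{3+3\chi_3-\chi_3\chi_4}{96}>0 .$$

For $y>1$ the integrand in Eq. (S3) lies between $y^{-3}$ and $y^{-2}$. At $r=0$ this gives $\frac12<K(2)<\frac9{16}$ and $\frac1{2\sqrt3}<K(\sqrt3)<\frac13$. Hence

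$$\frac{17}{64}<g<\frac9{32},\qquad 0.595<h<\frac58,\qquad d>0.23,\qquad K(0)=\frac{x^2}{\chi_1\chi_2}-\frac14>\frac74 . \tag{S4}$$

**Critical point.** Put $\tilde a=a_s/a_{\rm dd}$, $C=2\sqrt{2\pi}\,a_{\rm dd}n/\sigma$ and $U_0=n\tilde U(0)$. The uniform energy is $e_u=1/(4\sigma^2)+\omega_z^2\sigma^2/4+U_0/2+2W/5$. The conditions $K'(1)=r=v=\partial_\sigma e_u=0$ read

$$C=\frac1{6xG_0'(x)},\quad \tilde a=3G_0(x)-2-6xG_0'(x),\quad W=\frac12,\quad \omega_z^2\sigma^2=\frac1{\sigma^2}+U_0+\frac35 . \tag{S5}$$

For dysprosium they give $x^2\approx32.1$ and $q\approx1.51\,\mu{\rm m}^{-1}$. Then $\kappa\approx0.959$, $\kappa_3\approx0.010$, $g\approx0.280$, $h\approx0.622$, $d\approx0.277$ and $\nu\approx2.63$.

The pair $(r_0,v)$ can be tuned freely at fixed $\omega_z$. With $N=\ln(n/\sigma)$ and $Q=\partial\ln W/\partial\tilde a>0$, the differentials at the critical point are

$$\begin{aligned}dr_0&=(C+\tfrac34Q)\,d\tilde a+\tfrac18dN-\tfrac12d\ln\sigma,\\ \tfrac83dv&=Q\,d\tilde a+\big(\tfrac32-\tfrac1{2\kappa}\big)dN+\big(2-\tfrac1\kappa\big)d\ln\sigma,\\ (U_0+\tfrac35+x^{-2})\,d\ln\sigma&=(\tfrac12U_0+\tfrac9{20})\,dN+(\tfrac12C+\tfrac3{10}Q)\,d\tilde a .\end{aligned} \tag{S6}$$

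Because $U_0=K(0)-\frac34>1$, we have $\partial_{\tilde a}r_0>0>\partial_Nr_0$, and both derivatives of $v$ are positive. The Jacobian is therefore nonzero.

At fixed $n$ and $a_s$, Eq. (S6) gives $\sigma\partial_\sigma r=-5/8$. Minimizing over $\sigma$ replaces $r$ by $r_0$ in the energy and adds $-\frac\lambda2(\sum_j|A_j|^2)^2$, where

$$\lambda=\frac{25/64}{\sigma^2\partial_\sigma^2e_u}=\frac{25/64}{\frac32U_0+\frac{21}{20}+x^{-2}}<0.16,\qquad \bar g\equiv g-\lambda>0 . \tag{S7}$$

For dysprosium $\lambda\approx0.015$.

**Stationary states.** Consider zero-mean densities with sixfold and mirror symmetry. On this space the energy is analytic for small $f\in H^2$, and $R$ is the only soft coordinate. The implicit function theorem determines all higher harmonics and leaves

$$e=3(r+\kappa\delta^2)R^2+2(v-\tfrac34\delta)R^3+\tfrac32(g+2h)R^4+O(R^5).$$

The equations $R^{-1}\partial_Re=R^{-2}\partial_\delta e=0$ are nondegenerate in $(r,\delta)$. They have an exact solution for each $t$ and all small $R$. To leading order,

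$$\delta=\frac R{4\kappa},\qquad r+\kappa\delta^2=P-(g+2h)R^2,\qquad P\equiv-(v-\tfrac34\delta)R=\Big(t+\frac3{16\kappa}\Big)R^2 . \tag{S8}$$

Put $\Gamma=3g+2d$ and $\bar\Gamma=3\bar g+2d$. After relaxing $\delta$ and $\sigma$, the crystal has $r_0=(t-\bar\Gamma)R^2$ and energy $(t-\frac32\bar\Gamma)R^4$ relative to the uniform gas. The lattice with $vR<0$ is the lower of the two. Stripes exist for $r_0<0$ and have energy $-r_0^2/(2\bar g)$. The crystal is thus lowest for $t_s<t<t_m$, where

$$t_s=2\bar g+2d-\sqrt{4\bar g^2+2\bar gd},\qquad t_m=\tfrac32\bar\Gamma . \tag{S9}$$

Since $4\bar g^2+2\bar gd<(2\bar g+d)^2$, we have $t_s>d$. Ground states therefore have $0<\zeta<1$. Setting $t=d$ in $r_0=(t-\bar\Gamma)v^2/t^2$ gives Eq. (11).

### II. Bogoliubov–de Gennes theory

In terms of density and phase perturbations, the BdG equations are

$$\partial_t\delta f=-\nabla\cdot[(1+f)\nabla\vartheta],\qquad \partial_t\vartheta=-H\,\delta f,$$

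where $H$ is the Hessian of $e$ at fixed $\sigma$. Expand in plane waves $\mathbf p=\mathbf k+\mathbf G$ and set $\delta f_{\mathbf p}=p\,\xi_{\mathbf G}$. Without approximation,

$$\big[D-\omega^2(1+F)^{-1}\big]\xi=0,\qquad D_{\mathbf{GG}'}=p\,H_{\mathbf{pp}'}\,p',\qquad F_{\mathbf{GG}'}=\hat{\mathbf p}\cdot\hat{\mathbf p}'f_{\mathbf G-\mathbf G'} . \tag{S10}$$

At $R=k=0$, the matrix $D=p^2K(p)$ vanishes on seven components, $\mathbf G=0$ and $\pm\mathbf G_j$. On all others it exceeds a constant times $1+p^4$, and the perturbation is $O(R)$ relative to this bound. For $k,\omega=O(R)$ these other components can therefore be eliminated by a convergent Neumann series.

The reduced matrix is analytic in $\omega^2$, and in $k$ along a fixed direction. It equals $\mathcal D-\omega^2+O(R^3)$. With $k_j=\mathbf k\cdot\mathbf e_j$ and $l\ne j$,

$$\begin{aligned}&\mathcal D_{\pm j,\pm j}=r+\kappa(\delta\pm k_j)^2+2(g+h)R^2,\qquad \mathcal D_{\pm j,\mp j}=gR^2,\qquad \mathcal D_{\pm j,\pm l}=hR^2,\\&\mathcal D_{\pm j,\mp l}=-P\mp\tfrac14R(k_j-k_l)+hR^2,\qquad \mathcal D_{0,\pm j}=\tfrac18Rk,\qquad \mathcal D_{00}=K(0)k^2 .\end{aligned}$$

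These entries follow from Eq. (S1) and agree with the Hessian of Eq. (S2). For example, the diagonal contains $3V_4R^2$ directly and $-(Y_2+2Y_{\sqrt3})R^2$ from the eliminated harmonics, which sum to $2(g+h)R^2$.

After division by $R^2$, the error is $O(R)$ uniformly on bounded complex sets of $k/R$ and $\omega^2/R^2$. By Cauchy's estimates, simple roots converge at this rate together with their derivatives.

Introduce $a_j,b_j=(\xi_{+j}\pm\xi_{-j})/\sqrt2$, which describe amplitudes and phases. Let $\mathsf I=(1,1,1)^T/\sqrt3$. Using Eq. (S8),

$$\begin{aligned}\mathcal D_{aa}&=\kappa\,{\rm diag}(k_j^2)+M(1-\mathsf{II}^T)+M_0\,\mathsf{II}^T,&\mathcal D_{bb}&=\kappa\,{\rm diag}(k_j^2)+3P\,\mathsf{II}^T,\\(\mathcal D_{ab})_{jl}&=\tfrac14R\,(2k_j\delta_{jl}+k_j-k_l),&\mathcal D_{a0}&=\tfrac{\sqrt6}8Rk\,\mathsf I .\end{aligned} \tag{S11}$$

The constants are

$$M=2P-2(h-g)R^2=\frac{R^2}{4\kappa\zeta},\qquad M_0=\Big(2\Gamma-t+\frac1{16\kappa}\Big)R^2,\qquad P=\frac M2(1+\nu\zeta).$$

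### III. Shear waves along ΓM

**Leading order.** For $\mathbf k\parallel\mathbf e_1$, the reflection exchanging $\mathbf e_2$ and $\mathbf e_3$ is an exact symmetry, and the shear wave is odd under it. The odd soft components are $a_2-a_3$ and $b_2-b_3$. Since $k_2=k_3=-k/2$, their block is

$$\begin{pmatrix}M+\kappa k^2/4&-Rk/4\\-Rk/4&\kappa k^2/4\end{pmatrix}. \tag{S12}$$

Its lower eigenvalue is Eq. (5), with $\Delta^2=M$ at this order.

Define $z\ge0$ by $z(z+1)=\zeta c_0^2k^2/M$. Then $\omega_t^2=(M/\zeta)z(z+1-\zeta)$, and the phase and group velocities are

$$v_p=c_0\sqrt{\frac{z+1-\zeta}{z+1}},\qquad v_g=\frac{c_0^2}{v_p}\,\frac{2z+1-\zeta}{2z+1}.$$

Both run from $c_0\sqrt{1-\zeta}$ to $c_0$, and $v_p$ clearly increases. For $0<\zeta<1$ and all $z\ge0$,

$$\frac{d\ln v_g}{dz}=\frac{2\zeta}{(2z+1)(2z+1-\zeta)}-\frac{2\zeta}{(2z+2)(2z+2-2\zeta)}>0 . \tag{S13}$$

The exact $\omega_t^2$ is a simple root and is even in $k$. It vanishes at $k=0$, because translation invariance gives $H\nabla f=0$. Hence $\omega_t^2/k^2$ is analytic in $k^2/R^2$ and converges with its derivatives. This gives the relative error in Eq. (5). The inequality (S13) is strict even at $z=0$, so the exact group velocity also increases on $k\le\ell|R|$ for small $R$.

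**Next order.** We now keep all terms of total degree three in $(R,k,\omega)$. Use the odd states $|\pm\rangle=(|\mathbf k\pm\mathbf G_2\rangle-|\mathbf k\pm\mathbf G_3\rangle)/\sqrt2$. Their wave numbers satisfy

$$y_\pm\equiv p_\pm^2-1=y_0\mp Gk+k^2,\qquad y_0=G^2-1=\frac R{2\kappa}+O(R^2),$$

with $G=1+\delta$. There are four kinds of contribution.

1. The diagonal contains $p^2K(p)=r(1+y)+\frac14\kappa y^2+\kappa_3y^3+\dots$ at $y=y_\pm$. Its $k^2$ coefficient is $\alpha=\frac\kappa4+3y_0(\frac\kappa4+\kappa_3)$. Its $k^3$ coefficient is $\mp\beta_3$, with $\beta_3=\frac\kappa2+\kappa_3$.
2. The off-diagonal term linear in $f$ is $-Rp_+p_-V_3(p_+,p_-,G)$. Since $V_3(p_+,p_-,G)=V_3(G,G,G)-k^2/4$ and $V_3(G,G,G)=O(R)$, it equals a constant plus $Rk^2/4$.
3. The matrix $(1+F)^{-1}$ has the off-diagonal element $-R\,\mathbf e_2\cdot\mathbf e_3=R/2$.
4. Every other term, including those from eliminated harmonics, carries a factor $R^2$. At this degree it affects only the coefficients of $k^0$ and $k^1$.

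In the basis $(|+\rangle\pm|-\rangle)/\sqrt2$, inversion makes the diagonal entries even in $k$ and the off-diagonal entry odd. The second diagonal entry vanishes at $k=\omega=0$ by translation invariance. Dividing out the factors $1\pm R/2$ that multiply $\omega^2$ gives

$$(\Delta^2+\alpha_+k^2-\omega^2)(\alpha_-k^2-\omega^2)=(\beta k+\beta_3k^3)^2, \tag{S14}$$

where $\alpha_\pm=\alpha\pm(2-\kappa)R/8$ and $\beta=R/4+O(R^2)$. The terms of the fourth kind are absorbed into $\Delta$ and $\beta$. Define

$$Z=\alpha_--c_t^2=\frac\kappa4+\Big(\frac{1+\kappa}8+\frac{3\kappa_3}{2\kappa}\Big)R-c_t^2 . \tag{S15}$$

Comparing powers of $k$ in Eq. (S14) gives, up to $O(R^2)$,

$$Z=\beta^2/\Delta^2,\qquad \Delta^2B=Z(Z+\alpha_+-\alpha_-)-2\beta\beta_3 .$$

Substituting $Z=\kappa\zeta/4+O(R)$ in the term linear in $Z$ yields Eq. (7). Its bracket is positive because $\kappa(2-\kappa)\zeta<2\kappa$.

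### IV. General direction and stability

Write $k_j=k\cos\theta_j$, with $\theta_j=\theta+2\pi(j-1)/3$. Let $\mathsf T,\mathsf L,\mathsf S,\mathsf C$ be the unit vectors with components $\sqrt{2/3}$ times $\sin\theta_j$, $\cos\theta_j$, $\sin2\theta_j$ and $\cos2\theta_j$. The gapless components are $b=\mathsf T$, $b=\mathsf L$ and $\xi_0$.

Eliminate the four gapped components from the exact reduced problem. The remaining $3\times3$ matrix vanishes at $k=\omega=0$. By inversion it is even in $k$, apart from the term $k^2K(k)$ in the $\xi_0\xi_0$ entry. At order $k^2$ it involves tensors of rank at most four, which the lattice symmetry makes isotropic. The transverse mode thus couples to the longitudinal ones only at order $k^4$. This shifts $\omega_t^2$ at order $k^6$, provided the sound speeds differ.

**The transverse mode is the slowest.** Equation (S11) gives

$$\mathcal D_{ab}\mathsf T=\tfrac14Rk\,\mathsf S,\qquad \mathcal D_{ab}\mathsf L=\tfrac14Rk\,(\mathsf C-\mathsf I/\sqrt2),\qquad \mathsf L^T\mathcal D_{bb}\mathsf L=\tfrac34\kappa k^2 .$$

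The squared longitudinal speeds minus $c_t^2$ are therefore the eigenvalues of

$$\begin{pmatrix}\kappa/2&0\\0&K(0)-c_t^2\end{pmatrix}-\frac{R^2}{32M_0}\begin{pmatrix}1&-\sqrt3\\-\sqrt3&3\end{pmatrix}.$$

This matrix is positive definite when

$$2\Gamma-t>\frac3{32\,[K(0)-c_t^2]} . \tag{S16}$$

For $t\le t_m$, Eq. (S4) shows that the left side exceeds 0.6 and the right side is below $1/16$.

**The $k^4$ coefficient.** The component $b=\mathsf T$ couples only to $a=\mathsf S$ and $b=\mathsf I$. The relevant elements are

$$\begin{aligned}\mathcal D_{TT}&=\tfrac14\kappa k^2,&\mathcal D_{ST}&=\tfrac14Rk,&\mathcal D_{SS}&=M+\tfrac14\kappa k^2(1+2\sin^23\theta),\\ \mathcal D_{IT}&=\tfrac{\sqrt2}4\kappa k^2\sin3\theta,&\mathcal D_{IS}&=\tfrac{5\sqrt2}8Rk\sin3\theta,&\mathcal D_{II}&=3P+O(k^2).\end{aligned}$$

Through order $k^4$,

$$\omega_t^2=\mathcal D_{TT}-\frac{\mathcal D_{ST}^2}{\mathcal D_{SS}-\omega_t^2}-\frac{(\mathcal D_{IT}-\mathcal D_{IS}\mathcal D_{ST}/M)^2}{3P}.$$

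Hence

$$B=\frac{\kappa^2\zeta}{16M}\big(\zeta+2\sin^23\theta\big)-\frac{\kappa^2(2-5\zeta)^2}{96P}\sin^23\theta ,$$

which is Eq. (8).

This expression is linear in $\sin^23\theta$ and positive along ΓM. Along ΓK it has the sign of $3\zeta(2+\zeta)(1+\nu\zeta)-(2-5\zeta)^2$. That function increases from $-4$ on $[0,\frac25]$. It is positive on $[\frac25,1)$, where $3\zeta(2+\zeta)>9\zeta^2>(5\zeta-2)^2$. The threshold $\zeta_*$ is therefore unique.

**Stability.** Put $s_j=k_jb_j$ and $\eta=k\xi_0$. Use a bar for the component along $\mathsf I$ and the subscript $\perp$ for the rest. The quadratic form of $\mathcal D$ is the sum of three parts:

$$\kappa\sum_jk_j^2a_j^2+\tfrac12R\Big(\sum_jk_ja_j\Big)\Big(\sum_jb_j\Big)+P\Big(\sum_jb_j\Big)^2,$$

$$\kappa|s_\perp|^2+R\,a_\perp\cdot s_\perp+M|a_\perp|^2,$$

$$\kappa\bar s^2-\tfrac12R\,\bar a\bar s+M_0\bar a^2+\tfrac{\sqrt6}4R\,\eta\bar a+K(0)\eta^2 .$$

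The first is nonnegative by the Cauchy–Schwarz inequality, since $P\ge3R^2/(16\kappa)$. The second is nonnegative exactly when $\zeta\le1$. The third is nonnegative by Eq. (S16). Thus $\mathcal D\ge0$ for all $\mathbf k$ when $d\le t\le t_m$, while $c_t^2<0$ for $\zeta>1$.

### V. Decay of transverse phonons

Eliminating the condensate phase gives the kinetic energy $\frac12\dot\xi^\dagger(1+F)^{-1}\dot\xi$. To leading order in $R$, its lattice part is $\sum_j|\dot A_j|^2$, and the potential energy is Eq. (S2).

Write $A_j=(R+\varrho_j)e^{i\phi_j}$, and now let $s_j=\mathbf e_j\cdot\nabla\phi_j$. For a long transverse wave with displacement $u$ and strain $u'$, the eigenvector of Sec. IV is

$$\phi_j=u\sin\theta_j,\qquad s_j=\tfrac12u'\sin2\theta_j,\qquad \varrho_j=-2\kappa\zeta s_j .$$

The quantities $\sum_j\phi_j$ and $\eta$ are of higher order in gradients. The quadratic Lagrangian per area is $\frac12\rho_n(\dot u^2-c_t^2u'^2)$ with $\rho_n=3nR^2$, which gives Eq. (10).

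The collinear three-phonon vertex is the cubic Lagrangian evaluated on these modes. Its kinetic part, $2R\sum_j\varrho_j\dot\phi_j^2$, vanishes because $\sum_j\sin^3\theta_j\cos\theta_j=0$. Using $\sum_js_j=\sum_j\varrho_j=0$, the cubic energy is

$$\begin{aligned}e_3&=\sum_j\Big[2\kappa Rs_j^2\varrho_j+\tfrac12Rs_j\varrho_j^2-2R\Big(h-g+\frac P{3R^2}\Big)\varrho_j^3\Big]\\&=-\tfrac43\kappa^2\zeta R\,\big[3-2\zeta(1+\nu\zeta)\big]\sum_js_j^3 .\end{aligned}$$

Since $\sum_js_j^3=-\frac3{32}u'^3\sin6\theta$, we have $e_3=\Lambda u'^3$ with

$$\Lambda=\tfrac18\kappa^2\zeta R\,\big[3-2\zeta(1+\nu\zeta)\big]\sin6\theta . \tag{S17}$$

On a mirror axis all three modes are odd, so this vertex vanishes there at any contrast.

Emission of a longitudinal phonon is forbidden at small $k$, because those modes are faster. For two transverse products with momenta $(k_1,k_\perp)$ and $(k_2,-k_\perp)$, where $k_2=k-k_1$, the energy mismatch is

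$$\delta E=\frac{3B}{2c_t}kk_1k_2-\frac{c_tk\,k_\perp^2}{2k_1k_2}.$$

The opening angle is $O(k)$, so $B$ can be evaluated at $\theta$. For $B>0$ we find $\int dk_\perp\,\delta(\delta E)=2/(k\sqrt{3B})$. Quantizing $u$, and including the factor $\frac12$ for identical products,

$$\frac1\tau=\frac1{4\pi}\int_0^kdk_1\,\frac{9n^2\Lambda^2kk_1k_2}{2\rho_n^3c_t^3}\,\frac2{k\sqrt{3B}}=\frac{3n^2\Lambda^2k^3}{8\pi\rho_n^3c_t^3\sqrt{3B}} .$$

Inserting Eq. (S17) gives Eq. (9).
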